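\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\newcommand{\R}{\mathbb R}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{A short proof of Oshima's theorem on embeddings of root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oshima classified the embeddings of one irreducible root system in another, up
to the Weyl group and with their orthogonal complements, in terms of extended
Dynkin diagrams. We deduce the whole theorem from three short lemmas of
Euclidean geometry. The proof uses no representation theory, no description of
the orbits of parabolic subgroups on roots, and no coordinates for the
exceptional root systems.
\end{abstract}

\maketitle

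\section{Introduction}

\subsection*{Previous work}
Closed subsystems of root systems were classified by Borel and de Siebenthal
\cite{BS} and Dynkin \cite{D}. Oshima \cite[Theorem~3.5]{O} solved the finer
problem of classifying the \emph{maps} from one root system to another, whether
or not the image is closed.

His proof \cite[\S\S4--5]{O} rests on a lemma describing the orbits of a
parabolic subgroup on roots, which he derives from results of \cite{OO} on
representations of Lie algebras. He then determines orbits of pairs of
orthogonal roots, works through a table of nineteen cases for $D_m$, and
computes in coordinates the embeddings of $E_6$ and $E_7$.

Dyer and Lehrer \cite{DL2} gave an elementary proof of the orbit lemma, using
root strings. In \cite{DL1}, which relies on that lemma, they construct a
fundamental domain for the Weyl group on tuples of vectors and use it to
classify subsystems of type $A$. They indicate, partly without proof, how to
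treat other types. Dynkin and Minchenko \cite{DM} classify embeddings of simply
laced systems by a different method, based on enhanced Dynkin diagrams and the
stabilizers of maximal orthogonal sets.

\subsection*{What is new}
We give a new proof of all of Oshima's theorem. It dispenses with the orbit
lemma altogether, and also with the orbits of orthogonal pairs, the table for
$D_m$ and the computations in $E_7$ and $E_8$. They are replaced by three
observations, each proved for all irreducible target systems and both root
lengths at once.
\begin{enumerate}
\item A chain of roots of type $A$ defines a lexicographic order. In this order
its first root is antidominant and its other roots are simple.
\item A connected subdiagram through the extra vertex of an extended diagram
determines one antidominant vector. This vector controls both conjugacy and
orthogonal complements.
\item In the series $B$, $C$, $D$, $E$, two extensions of an embedding from one
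rank to the next differ by at most one reflection, by Cauchy--Schwarz.
\end{enumerate}
What remains is to read the extended diagrams and to use the signed-permutation
description of the classical Weyl groups.

These arguments have antecedents. Lexicographic normal forms of tuples of roots
are used in \cite{DL1}. Dominance is used to find complements in
\cite[Lemma~4.1]{O}, and (2) is akin to the description of the faces of the root
polytope by subdiagrams (see \cite{CM}). Reflecting in the difference of two
vectors is the usual step in Witt's theorem, and is applied to roots in
\cite[\S3.1]{DM}. The description of subsystems of classical systems in
\S\ref{sec:classical} is well known (\cite[\S10]{O}, \cite[\S6]{Y}); we include
its proof.

\section{The theorem}

Throughout, $\Xi$ and $\Sigma$ are irreducible reduced crystallographic root
systems with bases $\Phi$ and $\Psi$. Let $V=\R\Sigma$, let $W$ be the Weyl
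group of $\Sigma$, let $\Sigma^L$ be its set of roots of maximal length, and put
$\alpha^\vee=2\alpha/(\alpha,\alpha)$. For a set $X$ of roots, $W_X$ is the
group generated by their reflections and $\gen X=W_XX$. The symbol $X^\perp$
denotes the set of roots of $\Sigma$ orthogonal to $X$, and $+$ between
subsystems denotes an orthogonal union. Put $\Out(\Xi)=\Aut(\Xi)/W_\Xi$.

A \emph{homomorphism} $\iota\colon\Xi\to\Sigma$ is a map preserving the Cartan
integers $(\alpha,\beta^\vee)$. Since $\Xi$ is irreducible, $\iota$ multiplies
all inner products by one positive constant, so it extends to a linear
similarity of $\R\Xi$ into $V$. It satisfies
$\iota s_\alpha=s_{\iota(\alpha)}\iota$. Conversely, since $\Xi=W_\Phi\Phi$,
every map $\Phi\to\Sigma$ preserving Cartan integers extends to a homomorphism.
We call $\iota$ and $\iota'$ \emph{conjugate}, written $\iota\sim\iota'$, if
$\iota'=w\iota$ for some $w\in W$. Note that $\iota u\sim\iota$ for
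$u\in W_\Xi$. Let $N(\Xi)$ be the number of conjugacy classes of homomorphisms
$\Xi\to\Sigma$. Both $\Out(\Sigma)$ and $\Out(\Xi)$ act on these classes.

A vector $v$ is \emph{antidominant} if $(v,\alpha)\le0$ for all $\alpha\in\Psi$.
There is one antidominant root of each length, and we call these the
\emph{lowest roots}. They are the negative $\alpha_0$ of the highest root and,
if there are two lengths, the negative $\alpha_0'$ of the highest short root.
The \emph{extended diagrams} are the Dynkin diagrams of $\Psi\cup\{\alpha_0\}$
and $\Psi\cup\{\alpha_0'\}$. We say that $\iota$ is \emph{rooted at}
$\beta_0\in\Phi$ if
\[
 \iota(\beta_0)\text{ is a lowest root}\qquad\text{and}\qquad
 \iota(\Phi\setminus\{\beta_0\})\subset\Psi .
\]
These homomorphisms are exactly the embeddings of the diagram of $\Phi$ in an
extended diagram that send $\beta_0$ to the extra vertex.

\begin{theorem}[Oshima]
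\textup{(I)} Suppose that $\Sigma$ is classical or that $\Xi$ has type $A$.
\begin{enumerate}
\item[(a)] Suppose $\Xi\not\simeq D_4$ or $\Xi\simeq\Sigma\simeq D_4$. If
$N(\Xi)>0$, there is a $\beta_0\in\Phi$ at which some homomorphism is rooted.
For every such $\beta_0$, each class contains exactly one homomorphism rooted at
$\beta_0$.
\item[(b)] If $\Xi\simeq D_4$ and $N(\Xi)>0$, the classes form one
$\Out(\Xi)$-orbit, represented by a rooted homomorphism. Moreover $N(D_4)=3$ for
$\Sigma=B_n,C_n,D_{n+1}$ with $n\ge4$.
\item[(c)] If $\iota$ is rooted, then
$\iota(\Xi)^\perp=\gen{\Psi\cap\iota(\Phi)^\perp}$.
\item[(d)] The classes of $\iota$ and $\iota'$ are related by an element of
$\Out(\Sigma)$ or of $\Out(\Xi)$ if and only if
$\iota(\Xi)\cap\Sigma^L\simeq\iota'(\Xi)\cap\Sigma^L$ and
$\iota(\Xi)^\perp\simeq\iota'(\Xi)^\perp$.
\end{enumerate}
\textup{(II)} Suppose that $\Sigma$ is exceptional and $\Xi=R_m$, where
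$R=B,C,D,E,F,G$ and $m\ge2,3,4,6,4,2$ respectively. Let $M$ be the largest rank
in this range for which an extended diagram has a subdiagram of type $R_M$, and
let $M=0$ if there is none.
\begin{enumerate}
\item[(a)] If $(\Sigma,\Xi)\ne(F_4,D_4)$, the classes form at most one
$\Out(\Xi)$-orbit, and
\[
 N(R_m)=\begin{cases}1&(m<M),\\ \#\Out(R_M)&(m=M),\\ 0&(m>M).\end{cases}
\]
\item[(b)] There are two classes of homomorphisms $D_4\to F_4$. Their images are
the long roots and the short roots.
\item[(c)] Let $m\le M$, let $\Theta$ be a subdiagram of type $R_M$ of an
extended diagram $\Delta$, and let $R_m\subset R_M=\gen\Theta$ be generated by a
subdiagram of $\Theta$. Then
\[
 R_m^\perp=(R_m^\perp\cap R_M)+\gen{\Delta\cap\Theta^\perp}.
\]
\item[(d)] If $\Gamma$ is a subdiagram of type $E_m$ of an extended diagram
$\Delta$, then $\Gamma^\perp=\gen{\Delta\cap\Gamma^\perp}$.
\end{enumerate}
\end{theorem}

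This is \cite[Theorem~3.5]{O}. We have added (II)(d), the part of
\cite[Lemma~3.3]{O} to which that theorem refers for the term
$R_m^\perp\cap R_M$ when $R=E$.

We use the following textbook facts \cite[Ch.~V, \S3.3 and Ch.~VI, \S1]{B}.
\begin{enumerate}
\item[(F1)] Roots of $\Sigma$ of equal length are conjugate. A Weyl group acts
simply transitively on the bases of its root system. A lexicographic order on
$V$ defines a base, consisting of the positive roots that are not sums of two
positive roots.
\item[(F2)] Each $W$-orbit in $V$ contains exactly one antidominant vector $v$.
If $K=\Psi\cap v^\perp$, then $v^\perp=\gen K$ and the stabilizer of $v$ is
$W_K$.
\end{enumerate}
We also use the standard lists of diagrams, automorphism groups, Cartan
determinants and classical roots, with the numbering of \cite[Plates]{B}.

\section{Three lemmas}

\begin{lemma}\label{lem:chain}
Let $\Xi=A_m$ and let $\beta_0$ be an end of its diagram. Every homomorphism
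$\iota\colon\Xi\to\Sigma$ is conjugate to one rooted at $\beta_0$.
\end{lemma}

\begin{proof}
Let $b_0=\iota(\beta_0),b_1,\dots,b_{m-1}$ be the images of the simple roots, in
their order along the diagram. Complete the linear forms $f_j(x)=-(x,b_j^\vee)$
to a basis $f_0,f_1,\dots$ of $V^*$, and order $V$ lexicographically by these
coordinates. By (F1), it suffices to show that for this order $b_0$ is
antidominant and $b_1,\dots,b_{m-1}$ are simple. The first claim holds because
$f_0\ge0$ on positive roots.

For $k\ge1$, the coordinates $f_0,\dots,f_{k-1}$ of $b_k$ are $(0,\dots,0,1)$,
so $b_k$ is positive. Suppose $b_k=\gamma+\delta$ with $\gamma,\delta$ positive
roots. Their first $k$ coordinates form two lexicographically nonnegative
integer vectors with sum $(0,\dots,0,1)$. So these vectors are, say,
$(0,\dots,0,0)$ for $\gamma$ and $(0,\dots,0,1)$ for $\delta$.

Since $\gamma$ is positive, $f_k(\gamma)\ge0$, that is, $(\gamma,b_k)\le0$.
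Hence $\delta=b_k-\gamma$ is strictly longer than $b_k$. But
$(\delta,b_{k-1}^\vee)=-1$ shows that
$|b_{k-1}|^2/|\delta|^2=-(b_{k-1},\delta^\vee)$ is an integer. Hence
$|\delta|\le|b_{k-1}|=|b_k|$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:weight}
Let $\Xi$ be of any type, let $\iota$ be rooted at $\beta_0$, and let
$\omega\in\R\Xi$ be the fundamental weight belonging to $\beta_0$.
\begin{enumerate}
\item[(a)] No other homomorphism rooted at $\beta_0$ is conjugate to $\iota$.
\item[(b)] $\iota(\Xi)^\perp=\gen{\Psi\cap\iota(\Phi)^\perp}$.
\item[(c)] If $X\subset\Xi$ and $\omega\in\R X$, then
$\iota(X)^\perp=\bigl(\iota(X)^\perp\cap\iota(\Xi)\bigr)+\iota(\Xi)^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall why all coefficients of $\omega$ in the basis $\Phi$ are positive. Write
$\omega=x-y$, where $x,y$ are nonnegative combinations of disjoint subsets of
$\Phi$. Then $0\le(\omega,y)\le-|y|^2$, so $y=0$. A simple root outside the
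support of $\omega$ but adjacent to it would have negative product with
$\omega$. As $\Phi$ is connected, the support is all of $\Phi$.

Put $v=\iota(\omega)$, $I=\iota(\Phi\setminus\{\beta_0\})$ and
$J=\Psi\cap\iota(\Phi)^\perp$. Then $v\perp I$. A root $\alpha\in\Psi\setminus I$
has nonpositive product with each element of $\iota(\Phi)$. So $(v,\alpha)\le0$,
with equality exactly when $\alpha\in J$. Thus $v$ is antidominant. By (F2), its
stabilizer is $W_I\times W_J$, and
\[
 v^\perp=\gen I+\gen J .
\]
For $X$ as in (c) we have $\gen J\subset\iota(X)^\perp\subset v^\perp$, while
$\gen I\subset\iota(\Xi)$. Hence
$\iota(X)^\perp=(\iota(X)^\perp\cap\iota(\Xi))+\gen J$. Taking $X=\Xi$ gives (b),
and (c) follows.

Suppose $w\iota$ is also rooted at $\beta_0$. Then $wv$ is also antidominant, so
$wv=v$ and $w\in W_I\times W_J$. Since $W_J$ fixes $\iota(\Xi)$ pointwise, we may
take $w\in W_I$. Then $w(I)\subset\Psi\cap\gen I=I$, so $w=1$ by (F1).
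\end{proof}

For the third lemma, consider the four series
\[
 B_1\subset B_2\subset\cdots,\quad
 C_1\subset C_2\subset\cdots,\quad
 A_3=D_3\subset D_4\subset\cdots,\quad
 D_5=E_5\subset E_6\subset E_7\subset E_8,
\]
in which each step adds one simple root. We realize $B_m$, $C_m$, $D_m$ in $\R^m$
with simple roots $e_2-e_1,\dots,e_m-e_{m-1}$ together with $e_1$, $2e_1$,
$e_1+e_2$ respectively. Let $\sigma_k$ be the sign change of $e_k$. On $R_k$ it
is induced by an element of $W_{R_m}$ in the following cases: by $\sigma_k$
itself if $R=B,C$ and $k\le m$, and by $\sigma_k\sigma_m$ if $R=D$ and $k<m$.
So for any homomorphism $\iota$ of $R_m$,
\begin{equation}\label{eq:sign}
 \iota\sigma_k|_{R_k}\sim\iota|_{R_k}
 \qquad(R=B,C\text{ and }k\le m,\quad\text{or}\quad R=D\text{ and }k<m).
\end{equation}

\begin{lemma}\label{lem:step}
For every $\Sigma$ the following hold.
\begin{enumerate}
\item[(a)] $N(B_m)\le1$ and $N(C_m)\le1$ for $m\ge2$.
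\item[(b)] If two homomorphisms $\iota,\iota'$ of $D_m$ $(m\ge4)$ have conjugate
restrictions to $D_3$, then $\iota'\sim\iota$ or $\iota'\sim\iota\sigma_m$.
\item[(c)] $N(E_m)\le N(D_5)$ for $m=6,7,8$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that \emph{if two homomorphisms $\iota,\iota'$ of $R_k$ are conjugate on
$R_{k-1}$, then either $\iota'\sim\iota$, or $R\ne E$ and
$\iota'\sim\iota\sigma_k$.}

We may assume that $\iota$ and $\iota'$ agree on $R_{k-1}$ and, after rescaling
$\Sigma$, that both are isometries. Write the added simple root as $\beta=p+q$,
with $p$ in the span of $R_{k-1}$ and $q$ orthogonal to it. For $R=B,C,D$ we have
$p=-e_{k-1}$ and $q=e_k$, so $|q|=|p|$. For $R=E$, normalized by $|\beta|^2=2$,
the number $|q|^2$ is the ratio $(9-k)/(10-k)<1$ of the Cartan determinants of
$E_k$ and $E_{k-1}$, so $|q|<|p|$. Thus the roots $b=\iota(\beta)$ and
$b'=\iota'(\beta)$, which have equal length, satisfy
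\[
 (b,b')=|p|^2+(\iota q,\iota'q)\ \ge\ |p|^2-|q|^2\ \ge\ 0 .
\]
If $(b,b')=0$, then $R\ne E$ and $\iota'q=-\iota q$, so $\iota'=\iota\sigma_k$.
If $b=b'$, then $\iota'=\iota$. Otherwise $b$ and $b'$ meet at $60^\circ$, so
$b-b'=\iota q-\iota'q$ is a root. Its reflection fixes $\iota(R_{k-1})$ pointwise
and sends $b$ to $b'$. This proves the claim.

Now apply the claim repeatedly along each series. This gives (c) directly, and
(b) in view of \eqref{eq:sign}. For (a), any two homomorphisms of $B_m$ send
$e_1$ to short roots, so they are conjugate on $B_1$. By the claim and
\eqref{eq:sign} they are conjugate on $B_2,\dots,B_m$. The same argument applies
to $C_m$ with the long root $2e_1$.
\end{proof}

\section{Proof of part (I)}

Lemma~\ref{lem:weight} gives (c) and the uniqueness in (a). The ``only if'' part
of (d) is clear. Diagram automorphisms preserve $\Psi$ and fix the lowest roots,
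which gives the following remark.
\begin{enumerate}
\item[$(*)$] If $\Out(\Sigma)$ is transitive on the classes and one class
contains a homomorphism rooted at $\beta_0$, then every class does.
\end{enumerate}

\subsection{$\Xi$ of type $A_m$}\label{sec:A}
If $\beta_0$ is an end, (a) follows from Lemma~\ref{lem:chain}. So the classes
correspond to the \emph{paths} with $m$ vertices, by which we mean subdiagrams of
type $A_m$ of an extended diagram that start at its lowest root.

Now look at the extended diagrams. Two paths with $m$ vertices that start at the
same lowest root are equal or related by an automorphism of the diagram of
$\Psi$, except in the cases below. In each of these there are exactly two paths,
whose complements are given by (c).
\[
\begin{array}{l|c|l}
 \Sigma&m&\text{the two complements}\\ \hline
 T_n=B_n,\ C_n\ (n\ge4),\ D_n\ (n\ge5)&3&T_{n-3},\ T_{n-4}\\
 E_7&5&A_2,\ A_1\\
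 E_8&7&A_1,\ \emptyset
\end{array}
\]
Here $B_0=C_0=D_1=\emptyset$ and $D_2=2A_1$. The first condition in (d) says that
the two paths start at the same lowest root, and the second excludes the pairs
in the table. This proves (d).

If a homomorphism is rooted at an interior vertex $\beta_0$, then a lowest root
has two neighbours, so $\Sigma$ has type $A$. In that case we have just seen that
$\Out(\Sigma)$ is transitive on the classes, and $(*)$ completes the proof
of~(a).

\subsection{$\Sigma$ classical and $\Xi$ not of type $A$}\label{sec:classical}
Every root of $\Sigma$ has the form $\pm\eps_i\pm\eps_j$, $\pm\eps_i$ or
$\pm2\eps_i$. Let $X=\iota(\Xi)$, and let $S$ be the set of indices occurring in
$X$. Join $i,j\in S$ if $X$ contains a root $\pm\eps_i\pm\eps_j$. This graph is
connected because $X$ is irreducible. Choose a spanning tree, and change the
signs of some basis vectors so that $\eps_i-\eps_j\in X$ for all its edges. Then
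$W_X$ contains all permutations of $S$, so $X$ contains all $\eps_i-\eps_j$ with
$i\ne j$ in $S$.

Since $X$ is not of type $A$, it has a further root. It therefore contains some
$\eps_i+\eps_j$: if the further root is a multiple of $\eps_j$, reflect
$\eps_i-\eps_j$ in it. By permutation invariance, $X$ is either
$\{\pm\eps_i\pm\eps_j: i\ne j\text{ in }S\}$ or the set of all roots of $\Sigma$
supported on $S$. Neither description is affected by our sign changes.

In particular $\Sigma$ is $B_n$, $C_n$ or $D_n$, and $\#S$ is the rank $m$ of
$\Xi$. After conjugating we have $S=\{1,\dots,m\}$, and then $X$ is determined by
$\Xi$. So all images of $\Xi$ are conjugate, and the classes form one
$\Out(\Xi)$-orbit. This proves (d). Also, $X$ has a base
\[
 \lambda,\ \eps_1-\eps_2,\ \dots,\ \eps_{m-1}-\eps_m,
\]
where $\lambda=-\eps_1$, $-2\eps_1$, $-\eps_1-\eps_2$ for $X=B_m$, $C_m$, $D_m$
respectively. As $\lambda$ is a lowest root of $\Sigma$, a rooted homomorphism
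exists.

If $X=\Sigma$, then $\Out(\Sigma)$ is transitive on the classes, and $(*)$ gives
(a). If $X\ne\Sigma$, the stabilizer of $X$ in $W$ induces on $X$ the group of all
signed permutations of $\eps_1,\dots,\eps_m$. (For $\Sigma=D_n$ we have $m<n$, and
$\eps_n$ can be used to make the number of sign changes even.) So $N(\Xi)$ is the
index of this group in $\Aut(X)$. The index is $3$ if $X=D_4$, which completes
(b). Otherwise it is $1$, which completes (a). \qed

\section{Proof of part (II)}

A homomorphism preserves rank and ratios of root lengths. So $N(R_m)=0$ unless
$\Xi\simeq\Sigma$, or $\Sigma=F_4$ with $R\in\{B,C,D\}$ and $m\le4$, or
$\Sigma=E_n$ with $R\in\{D,E\}$ and $m\le n$. Whenever $N(R_m)=0$ we have $m>M$,
because a subdiagram gives a homomorphism. If $\Xi\simeq\Sigma$, then $m=M$, the
classes are the elements of $\Out(\Sigma)$, and all the assertions are immediate.

\subsection{The classes in $F_4$}
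The extended diagrams are
\[
 \alpha_0-\alpha_1-\alpha_2\Rightarrow\alpha_3-\alpha_4
 \qquad\text{and}\qquad
 \alpha_0'-\alpha_4-\alpha_3\Leftarrow\alpha_2-\alpha_1 .
\]
Their first four vertices form $B_4$ and $C_4$. So $M=4$ for $R=B,C$, and
Lemma~\ref{lem:step}(a) gives~(a).

Restricting from $B_4$ and from $C_4$ gives two homomorphisms $\iota$ of $D_4$,
onto the $24$ long and the $24$ short roots. Both satisfy
$\iota\sigma_4\sim\iota$ by \eqref{eq:sign}. Each diagram has just one path with
three vertices, so by \S\ref{sec:A} every homomorphism of $D_4$ is conjugate on
$D_3$ to one of these two. Lemma~\ref{lem:step}(b) now gives~(b).

\subsection{The classes in $E_n$}
The extended diagram consists of a stem from $\alpha_0$ to the branch vertex
$\alpha_4$, and two further arms:
\[
\begin{array}{c|l|l|c}
 \Sigma&\text{stem}&\text{further arms}&M\text{ for }R=D\\ \hline
 E_6&\alpha_0,\alpha_2,\alpha_4
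    &(\alpha_3,\alpha_1),\ (\alpha_5,\alpha_6)&5\\
 E_7&\alpha_0,\alpha_1,\alpha_3,\alpha_4
    &(\alpha_2),\ (\alpha_5,\alpha_6,\alpha_7)&6\\
 E_8&\alpha_0,\alpha_8,\alpha_7,\alpha_6,\alpha_5,\alpha_4
    &(\alpha_2),\ (\alpha_3,\alpha_1)&8
\end{array}
\]
Let $R=D$. There is just one path with three vertices, so $N(D_3)=1$. By
Lemma~\ref{lem:step}(b), if $\iota$ is any homomorphism of $D_m$, the only classes
are those of $\iota$ and $\iota\sigma_m$. Taking $\iota$ to be a restriction from
$D_{m+1}$ and using \eqref{eq:sign}, we get
\begin{equation}\label{eq:D}
 N(D_{m+1})>0\ \Longrightarrow\ N(D_m)=1 .
\end{equation}
The stem and the first vertex of each further arm form a subdiagram $D_M$. The
two ways to label its fork give two homomorphisms rooted at $e_M-e_{M-1}$. They
are not conjugate, by Lemma~\ref{lem:weight}(a). So $N(D_M)=2=\#\Out(D_M)$. Now
\eqref{eq:D} gives $N(D_m)=1$ for $m<M$. It also gives $N(D_{M+1})=0$, and hence
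$N(D_m)=0$ for all $m>M$.

Let $R=E$, so that $M=n$. If $m<n$, then $n$ is $7$ or $8$, and
Lemma~\ref{lem:step}(c) gives $1\le N(E_m)\le N(D_5)=1$. This completes (a).

\subsection{Complements}
For $R=E,F,G$ we have $\gen\Theta=\Sigma$ in (c), and there is nothing to prove.
Let $R=B,C,D$. In each case we found a homomorphism $\kappa$ of $R_M$ rooted at
$e_M-e_{M-1}$, and the corresponding fundamental weight is $e_M$. A permutation
of coordinates, which lies in $W_{R_M}$, moves $R_m$ to a subsystem whose span
contains $e_M$. So Lemma~\ref{lem:weight}(c) gives
\[
 R_m^\perp=(R_m^\perp\cap R_M)+R_M^\perp
\]
when $R_M$ is embedded by $\kappa$. Every homomorphism of $R_M$ is conjugate to
$\kappa$ or $\kappa\sigma_M$, and $\sigma_M$ preserves $R_m$. So the same formula
holds for $R_M=\gen\Theta$.

By Lemma~\ref{lem:weight}(b) applied to $\kappa$, the system $R_M^\perp$ is empty
except for $D_6$ in $E_7$, where it has type $A_1$. In that case $\Theta$ is one
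of two mirror-image subdiagrams, and is orthogonal to the vertex $\alpha_7$ or
$\alpha_0$. So in all cases $R_M^\perp=\gen{\Delta\cap\Theta^\perp}$, which
proves (c).

In (d), the right side is contained in the left, and both are empty if $m=n$. For
$\Sigma=E_8$, the subdiagrams $E_7$ and $E_6$ are unique. Their complements
contain $\gen{\alpha_0}\simeq A_1$ and $\gen{\alpha_0,\alpha_8}\simeq A_2$
respectively. These inclusions are equalities, because the complements have one
root length and rank at most $1$ and $2$. Finally, no root of this $A_2$ is
orthogonal to $\alpha_0$, so none lies in $E_7$. Hence this $E_6$ has empty
complement in $E_7$, and by (a) so does every copy of $E_6$ in $E_7$. This proves
(d) and the theorem. \qed

\begin{thebibliography}{DL2}

\bibitem[BS]{BS} A.~Borel and J.~de Siebenthal, \emph{Les sous-groupes ferm\'es
de rang maximum des groupes de Lie clos}, Comment. Math. Helv. \textbf{23}
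(1949), 200--221.

\bibitem[B]{B} N.~Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 4--6},
Springer, 2002.

\bibitem[CM]{CM} P.~Cellini and M.~Marietti, \emph{Root polytopes and Borel
subalgebras}, Int. Math. Res. Not. IMRN (2015), no.~12, 4392--4420.

\bibitem[DL1]{DL1} M.~J.~Dyer and G.~I.~Lehrer, \emph{Geometry of certain finite
Coxeter group actions}, arXiv:1707.03137.

\bibitem[DL2]{DL2} M.~J.~Dyer and G.~I.~Lehrer, \emph{Parabolic subgroup orbits
on finite root systems}, arXiv:1708.00913.

\bibitem[D]{D} E.~B.~Dynkin, \emph{Semisimple subalgebras of semisimple Lie
algebras}, Mat. Sbornik N.S. \textbf{30(72)} (1952), 349--462.

\bibitem[DM]{DM} E.~B.~Dynkin and A.~N.~Minchenko, \emph{Enhanced Dynkin diagrams
and Weyl orbits}, arXiv:0909.2289.

\bibitem[OO]{OO} H.~Oda and T.~Oshima, \emph{Minimal polynomials and annihilators
of generalized Verma modules of the scalar type}, J. Lie Theory \textbf{16}
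(2006), 155--219.

\bibitem[O]{O} T.~Oshima, \emph{A classification of subsystems of a root system},
arXiv:math/0611904.

\bibitem[Y]{Y} J.~Yu, \emph{On the dimension datum problem and the linear
dependence problem}, arXiv:1303.0811.

\end{thebibliography}

\end{document}
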